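# Classification of finite-volume conformal metrics of constant negative $Q$-curvature on punctured spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, in every dimension, the finite-volume solutions of $(-\Delta)^{n/2}u=-e^{nu}$ on $\mathbb R^n$ minus a finite set. Each puncture, including infinity, carries a polynomial and an exponent. We determine exactly which such data occur, and we show that they determine the solution. The extreme exponents are attained and produce cusp-type singularities, whose asymptotics we compute up to $o(1)$. The proof rests on an existence and uniqueness theorem for an arbitrary nonnegative weight. That theorem also settles the borderline case left open by Huang, Ye and Zhou for prescribed nonpositive $Q$-curvature.

## 1. Introduction

Let $n\ge1$, $L=(-\Delta)^{n/2}$ and $\gamma=(n-1)!\,|S^n|/2$, so that $L\log|x|=-\gamma\delta_0$. Write $x^*=x/|x|^2$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. For a set $A=\{a_1,\dots,a_N\}\subset\mathbb R^n$ of $N\ge0$ points, consider

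$$Lu=-e^{nu}\quad\text{in }\mathbb R^n\setminus A,\qquad \Lambda:=\int_{\mathbb R^n}e^{nu}\,dx<\infty. \tag{1}$$

A solution is a function $u\in L^1_{\rm loc}(\mathbb R^n)$ satisfying (1) against test functions in $C_c^\infty(\mathbb R^n\setminus A)$. For odd $n$ we also require, as usual, that $u\in\mathcal L:=L^1(\langle x\rangle^{-2n}dx)$, so that $Lu$ is defined. Solutions turn out to be continuous off $A$, and we always use that representative.

We call a polynomial $p$ *coercive* if $p(x)\to-\infty$ as $|x|\to\infty$.

### 1.1. Known results

For $n=2$, problem (1) describes hyperbolic metrics with cones and cusps. It is solved by the Picard–Heins theorem [He]. For $n\ge3$ the maximum principle is unavailable, and the best results I know are the following.

**Entire solutions.** For $A=\emptyset$, Martinazzi [Ma] constructed solutions in even dimensions $n\geq4$. Hyder–Martinazzi [HM] and Hyder [H1] prescribed the volume together with a suitable coercive polynomial part.

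**One singular point.** For $A=\{0\}$, König and Wang [KW, Theorem 1.1] proved that every solution has the form

$$u=v+p(x)+q(x^*)+\beta\log|x|+\text{const}. \tag{2}$$

Here $p,q$ are polynomials of degree at most $n-1$ that are bounded above. The logarithmic potential $v$ of $e^{nu}$ is $(\Lambda/\gamma+o(1))\log|x|$ at infinity and $o(|\log|x||)$ at zero. Conversely [KW, Theorem 1.4], they constructed a solution for each $\Lambda>0$ in three cases:

- $p$ and $q$ are both coercive;
- $p$ is coercive and $\beta>-1$;
- $q$ is coercive and $\beta<-1$.

**Variable curvature.** Huang, Ye and Zhou [HYZ] studied $Lu=Qe^{nu}$ on $\mathbb R^n$ with $Q\le0$. Call $u$ a *normal solution of order $\alpha$* if

$$\int|Q|e^{nu}dx=\gamma\alpha,\qquad u(x)=\frac1\gamma\int\log\frac{|x-y|}{\langle y\rangle}\,|Q(y)|e^{nu(y)}dy+\text{const},$$

and put $\alpha_1(Q)=\sup\{\alpha: Q\langle x\rangle^{n\alpha}\in L^1\}$. For even $n\ge4$ they proved existence for $0<\alpha<\alpha_1(Q)$, provided $Q$ is continuous and either has polynomial growth or is radial. Under polynomial growth they showed that $\alpha\le\alpha_1(Q)$ is necessary. The case $\alpha=\alpha_1(Q)$ is left open [HYZ, Remark 1.6]. Taking $Q=-e^{np}$, their theorem also gives entire solutions of (1) for certain non-coercive $p$.

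### 1.2. New results

Let $\mathcal P$ be the set of real polynomials $p$ on $\mathbb R^n$ with $\deg p\le n-1$, $p(0)=0$ and $\sup p<\infty$. For $p\in\mathcal P$ define

$$\tau(p)=\sup\Big\{s\in\mathbb R:\int_{|x|>1}|x|^{n(s-1)}e^{np(x)}dx<\infty\Big\}\in[0,\infty].$$

**Proposition 1.** *If $p\in\mathcal P$ is coercive, then $p\le C-c|x|^\varepsilon$ for some $C,c,\varepsilon>0$, and $\tau(p)=\infty$. Otherwise $\tau(p)$ is a rational number, and there are $\kappa(p)>0$ and $m(p)\in\{0,\dots,n-1\}$ such that*

$$\int_{S^{n-1}}e^{np(r\omega)}d\omega=(\kappa(p)+o(1))\,r^{-n\tau(p)}(\log r)^{m(p)}\qquad(r\to\infty). \tag{3}$$

Set $a_0=\infty$ and $u_0=u$. For $1\le j\le N$ set $u_j(x)=u(a_j+x^*)-2\log|x|$. Thus $u_j$ describes the same metric in a chart that places $a_j$ at infinity.

**Theorem 2 (classification).** *Every solution of (1) has unique data $(p_j,s_j)\in\mathcal P\times\mathbb R$, $0\le j\le N$, such that*

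$$u_j(x)=p_j(x)+(s_j-1)\log|x|+R_j(x),\qquad R_j(x)=o(\log|x|)\quad(|x|\to\infty).$$

*(a) The map from solutions to data is a bijection onto the set defined by*

$$s_j\le\tau(p_j)\quad(0\le j\le N),\qquad N-1+\sum_{j=0}^Ns_j>0. \tag{4}$$

*The volume is $\Lambda=\gamma\big(N-1+\sum_{j=0}^N s_j\big)$.*

*(b) If $s_j<\tau(p_j)$, then $R_j=c_j+O(|x|^{-\delta})$ for some $c_j\in\mathbb R$ and $\delta>0$. If $p_j$ is coercive, then $R_j$ is a smooth function of $x^*$ near $x^*=0$.*

*(c) If $s_j=\tau(p_j)$, then, with $m=m(p_j)$ and $\kappa=\kappa(p_j)$,*

$$R_j(x)=-\frac{m+2}{n}\log\log|x|+\frac1n\log\frac{(m+2)\gamma}{n\kappa}+o(1).$$

In the setting of König and Wang, this gives the following.

**Corollary 3.** *Let $p,q\in\mathcal P$, $\beta\in\mathbb R$ and $\Lambda>0$.*

*(i) A solution on $\mathbb R^n\setminus\{0\}$ of the form (2) with volume $\Lambda$ exists if and only if*
$$-1-\tau(q)\le\beta\le\tau(p)-1-\Lambda/\gamma .$$

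*(ii) A solution on $\mathbb R^n$ with polynomial part $p$ and volume $\Lambda$ exists if and only if $\Lambda\le\gamma(\tau(p)-1)$. In particular, $p$ occurs for some entire solution if and only if $e^{np}\in L^1(\mathbb R^n)$.*

*In both cases the solution is unique.*

**Corollary 4.** *Let $n\ge2$ and $k\geq1$. The sphere $S^n$ minus $k$ points carries a complete conformal metric of finite volume and $Q$-curvature $-1$, in the sense of (1), if and only if $k\ge3$. The metric is unique and has volume $\gamma(k-2)$.*

The same method applies to variable curvature.

**Theorem 5.** *Let $Q\in L^1_{\rm loc}(\mathbb R^n)$ be nonpositive and not almost everywhere zero. For each $\alpha>0$ there is at most one normal solution of order $\alpha$. There is one for every real $\alpha$ with $0<\alpha\le\alpha_1(Q)$. If $Q$ has polynomial growth, there are no others.*

For $n\ge3$, the new parts of Theorem 2 are uniqueness, the exact range (4) including its boundary, the asymptotics (c), and the treatment of any number of punctures. Theorem 5 adds the endpoint and uniqueness to [HYZ]. It also removes the growth, symmetry, continuity and parity assumptions from the existence of normal solutions.

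**Examples.** The values below follow by Gaussian integration.

1. If $\deg p\le2$ and the Hessian of $p\in\mathcal P$ has rank $r<n$, then $\int_{B_R}e^{np}\asymp R^{n-r}$. Hence $\tau(p)=r/n$ and $m(p)=0$. If $r=n$, then $\tau(p)=\infty$. This makes (4) explicit for $n\le4$. In these dimensions every entire solution has coercive polynomial part.

2. For $n\ge5$ let $p=-(1+x_1^2)(x_2^2+\dots+x_n^2)$. Then $\tau(p)=2-2/n$, so entire solutions exist exactly for $0<\Lambda\le\gamma(n-2)/n$. They tend to $+\infty$ along the $x_1$-axis. Thus the non-coercive entire solutions that could not be ruled out in [KW] exist exactly when $n\ge5$.

3. For $n\ge5$ and $p=-x_1^2x_2^2$ we have $\int_{B_R}e^{np}\asymp R^{n-2}\log R$. Hence $\tau(p)=2/n$ and $m(p)=1$. So the coefficient of $\log\log|x|$ in (c) does depend on $p$.

## 2. An existence and uniqueness theorem on the sphere

Let $S=S^n\subset\mathbb R^{n+1}$, with surface measure $d\xi$. For a finite positive measure $\nu$ of mass $|\nu|$, put

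$$G(\xi,\eta)=\log\frac2{|\xi-\eta|}\ge0,\qquad G\nu(\xi)=\int G(\xi,\eta)\,d\nu(\eta).$$

For $f\in L^1(S)$ define $Gf$ in the same way. We use three elementary facts.

- The integral $C_0=\int G(\xi,\eta)\,d\xi$ is finite and independent of $\eta$.
- The operator $G:L^1\to L^1$ is compact. Indeed, it is the norm limit of the operators with continuous kernels $\min(G,k)$.
- For $q>1$, Hölder's inequality shows that $G:L^q\to C^{0,\delta}$ is bounded for some $\delta>0$.

**Theorem 6.** *Let $W:S\to[0,\infty)$ be measurable and not almost everywhere zero, and let $M>0$. The problem*

$$\rho=We^{c-G\rho},\qquad \int_S\rho\,d\xi=M,\qquad 0\le\rho\in L^1(S),\quad c\in\mathbb R, \tag{5}$$

*has at most one solution $(\rho,c)$. It has one if and only if*

$$\inf\{|\nu|:\ \nu\text{ a finite positive measure},\ We^{-G\nu}\in L^1(S)\}=0. \tag{6}$$

Equation (5) is that of a thermal equilibrium measure, usually treated by minimizing a convex free energy (see [Se]). Here $W$ need not be integrable and $\rho$ need not have finite energy, so we argue differently.

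### 2.1. Substitutes for the maximum principle

We use two kernels of the form $g(\xi,\eta)=-\log|\iota\xi-\iota\eta|$. The choice $\iota\xi=\xi/2$ gives $g=G$. The choice $\iota\xi=2(\xi-\xi_0)/|\xi-\xi_0|^2$, with $\xi_0\in S$, gives the following kernel on $S\setminus\{\xi_0\}$:

$$g(\xi,\eta)=G(\xi,\eta)-G(\xi,\xi_0)-G(\eta,\xi_0). \tag{7}$$

The next lemma is Frostman's theorem combined with the classical nearest-point argument (see [La]).

**Lemma 7.** *Let $E\subset S$ be compact and of positive measure, with $\xi_0\notin E$ in case (7). There is a probability measure $\sigma$ on $E$, of finite energy $V=\iint g\,d\sigma\,d\sigma$, whose potential $g\sigma$ satisfies*

$$g\sigma\ge V\ \text{ a.e. on }E,\qquad g\sigma\le V+\log2\ \text{ everywhere}.$$

*Proof.* On $E\times E$ the kernel is lower semicontinuous and bounded below, and $d\xi|_E$ has finite energy. So there is an energy-minimizing probability measure $\sigma$, of finite energy.

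The first variation gives $\int g\sigma\,d\lambda\ge V$ for every probability measure $\lambda$ on $E$ of finite energy. Taking normalized restrictions of $d\xi$ and of $\sigma$, we get $g\sigma\ge V$ both a.e. on $E$ and $\sigma$-a.e. Since $\int g\sigma\,d\sigma=V$, we have $g\sigma=V$ $\sigma$-a.e. Lower semicontinuity then gives $g\sigma\le V$ on $\operatorname{supp}\sigma$.

Given $\xi$, choose $\xi'\in\operatorname{supp}\sigma$ minimizing $|\iota\xi-\iota\xi'|$. Then $|\iota\xi'-\iota\eta|\le2|\iota\xi-\iota\eta|$ for all $\eta\in\operatorname{supp}\sigma$. Hence $g\sigma(\xi)\le g\sigma(\xi')+\log2$. ∎

The following inequality is in the spirit of the Bedford–Taylor comparison principle.

**Lemma 8.** *If $0\le\rho\in L^1(S)$ and $\nu$ is a finite positive measure, then*

$$\int_{\{G\nu>G\rho+|\nu|\log2\}}\rho\,d\xi\le|\nu|.$$

*Proof.* Let $E$ be a compact subset of the domain of integration, of positive measure. Apply Lemma 7 with $g=G$, and note that $V>0$. By Tonelli's theorem,

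$$V\int_E\rho+|\nu|\log2\le\int(G\rho+|\nu|\log2)\,d\sigma\le\int G\nu\,d\sigma=\int G\sigma\,d\nu\le(V+\log2)|\nu|.$$

Thus $\int_E\rho\le|\nu|$, and inner regularity finishes the proof. ∎

Next comes a domination principle with a bounded loss. The use of inversion to pass from equilibrium measures to such statements goes back to Kelvin and M. Riesz.

**Lemma 9.** *Let $f\in L^1(S)$ be nonzero with $\int f=0$, and let $U=Gf+b$ with $b\in\mathbb R$. If $U\le0$ a.e. on $\{f>0\}$, then $U\le\|f^-\|_1\log2$ a.e. on $S$.*

*Proof.* Fix $\xi_0$ with $G|f|(\xi_0)<\infty$. Almost every point has this property. Choose compact sets $E_1\subset E_2\subset\cdots$ of positive measure inside

$$\{f>0,\ G|f|<\infty,\ U\le0\}\setminus\{\xi_0\}$$

such that $\varepsilon_k:=\int_{S\setminus E_k}f^+\to0$. Set

$$f_k=f1_{E_k}+\varepsilon_k\frac{1_{E_1}}{|E_1|}-f^-,\qquad U_k=Gf_k+b.$$

Then $\int f_k=0$, $f_k^-=f^-$, and $f_k^+$ vanishes outside $E_k$. Moreover $U_k\le U+C\varepsilon_k\le C\varepsilon_k$ on $E_k$, and $U_k(\xi_0)\to U(\xi_0)$.

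Since $\int f_k=0$, the kernel (7) satisfies

$$U_k(\eta)-U_k(\xi_0)=\int g(\xi,\eta)f_k(\xi)\,d\xi\qquad(\eta\in E_k).$$

Let $\sigma,V$ be given by Lemma 7 for $E_k$ and this kernel. The function $G\sigma$ is bounded: near $E_k$ it differs from $g\sigma$ by a bounded function, and away from $E_k$ the kernel $G$ is bounded. So we may integrate the last identity against $\sigma$ and apply Fubini's theorem:

$$C\varepsilon_k-U_k(\xi_0)\ge\int(g\sigma)f_k\,d\xi\ge V\|f_k^+\|_1-(V+\log2)\|f^-\|_1=-\|f^-\|_1\log2.$$

Now let $k\to\infty$. ∎

**Lemma 10.** *If $f\in L^1(S)$ is nonzero and $Gf\in L^\infty(S)$, then $\int f\,Gf>0$.*

*Proof.* By rotation invariance, $G$ acts on spherical harmonics of degree $l$ as a scalar $g_l$. We have

$$G(\xi,\eta)=\sum_{k\ge1}\frac1{2k}\Big(\frac{1+\xi\cdot\eta}2\Big)^k.$$

For a nonzero spherical harmonic $Y$, this writes $\int Y\,GY$ as a combination, with positive coefficients, of the squares of all the moments of $Y$. Hence $g_l>0$.

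Let $f_l$ be the spherical harmonic components of $f$, and let $H_t$ be the heat semigroup. Then

$$\int(H_tf)\,Gf=\sum_l e^{-tl(l+n-1)}g_l\|f_l\|_2^2.$$

As $t\downarrow0$, $H_tf\to f$ in $L^1$. Therefore $\int f\,Gf=\sum_l g_l\|f_l\|_2^2>0$. ∎

### 2.2. Proof of Theorem 6

*Uniqueness.* Let $(\rho_1,c_1)$ and $(\rho_2,c_2)$ be solutions. Put $f=\rho_1-\rho_2$ and $U=Gf+c_2-c_1$. Then $\int f=0$ and $\rho_1=\rho_2e^{-U}$, so $fU\le0$ a.e.

Suppose $f\ne0$. Lemma 9, applied to $(f,U)$ and to $(-f,-U)$, shows that $U$ is bounded. Then $\int f\,Gf=\int fU\le0$, contradicting Lemma 10. Thus $\rho_1=\rho_2$, and hence $c_1=c_2$.

*Necessity of (6).* Given a solution, let $\nu_k=\rho1_{\{\rho>k\}}d\xi$. Then $|\nu_k|\to0$. Since $G\rho-G\nu_k$ is bounded, $We^{-G\nu_k}\in L^1$.

*Sufficiency of (6).* Fix $\delta\in(0,1]$ and a set $E$ of positive measure on which $W\ge\delta$. For $k\geq1$ let $W_k=\min(W,k)$. Consider the closed convex set

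$$\mathcal C=\Big\{w\in C(S):\ w\ge0,\ \int w\le C_0M\Big\}.$$

For $w\in\mathcal C$, Jensen's inequality on $E$ gives

$$\lambda_k(w):=\frac{M}{\int W_ke^{-w}}\le B:=\frac{Me^{C_0M/|E|}}{\delta|E|}.$$

The densities $\lambda_k(w)W_ke^{-w}$ have mass $M$ and are bounded by $Bk$. Hence $w\mapsto G(\lambda_k(w)W_ke^{-w})$ maps $\mathcal C$ continuously into a relatively compact subset of $\mathcal C$. Schauder's theorem yields

$$\rho_k=\lambda_kW_ke^{-G\rho_k},\qquad\int\rho_k=M,\qquad0<\lambda_k\le B.$$

By Lemma 8, for every finite positive measure $\nu$ and every measurable $Z\subset S$,

$$\int_Z\rho_k\le|\nu|+B\,2^{|\nu|}\int_ZWe^{-G\nu}.$$

Together with (6), this shows that $(\rho_k)$ is uniformly integrable.

Pass to a subsequence along which $\rho_k\rightharpoonup\rho$ weakly in $L^1$, $\lambda_k\to\lambda\in[0,B]$, and $G\rho_k\to G\rho$ in $L^1$ and a.e. Then $\rho_k\to\lambda We^{-G\rho}$ a.e., and hence in $L^1$ by Vitali's theorem. So $\rho=\lambda We^{-G\rho}$ and $\int\rho=M$. In particular $\lambda>0$, and $(\rho,\log\lambda)$ solves (5). ∎

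## 3. Proof of Proposition 1

Resolution of singularities is a standard tool for asymptotics of this kind, going back to Bernstein–Gelfand and Atiyah [At]. We use Hironaka's theorem in the following form ([Hi]; see [Wa, Theorem 2.3]).

> Let $f\not\equiv0$ be real analytic near $0\in\mathbb R^n$, with $f(0)=0$. There are a neighbourhood $\Omega$ of $0$, an $n$-dimensional real analytic manifold $X$, and a proper analytic map $\varphi:X\to\Omega$ that is an isomorphism over $\{f\ne0\}$, with the following property. Each point of $\varphi^{-1}(\{f=0\})$ is the centre of a chart in which $f\circ\varphi$ and $\det D\varphi$ are monomials times nonvanishing analytic functions.

**Normal form.** Choose $C_1$ so that $P=C_1-np\ge1$. Then $H(y)=|y|^{2n}P(y^*)$ is a polynomial, positive for $y\neq0$. Apply the theorem to $f=|y|^2H$.

By unique factorization, $|\varphi|^2$ and $H\circ\varphi$ are also locally monomials times nonvanishing functions. Absorb the nonvanishing factor of $|\varphi|^2$ into one coordinate. At each point of $\varphi^{-1}(0)$ we then have centred coordinates $z$ in which

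$$|\varphi|=\prod_i|z_i|^{k_i},\qquad P(\varphi(z)^*)=U_1\prod_i|z_i|^{-d_i},\qquad|\det D\varphi|=U_2\prod_i|z_i|^{b_i-1}.$$

Here $U_1,U_2$ are positive and analytic. The exponents are integers with $k_i\ge0$, $k\ne0$ and $b_i\ge1$. Since $P\ge1$, we also have $d_i\ge0$.

Cover the compact set $\varphi^{-1}(0)$ by finitely many such charts, shrunk so that $|z_i|<1$. Take continuous compactly supported cutoffs $\chi\geq0$, one in each chart and positive at its centre, whose sum is $1$ near $\varphi^{-1}(0)$. By properness, the sum is $1$ over a neighbourhood of $y=0$. In each chart put

$$\mathcal I=\{i:k_i>0,\ d_i=0\}.$$

If $\mathcal I=\emptyset$ in every chart, then $P(y^*)\ge c|y|^{-\varepsilon}$ near $0$. In that case $p\le C-c|x|^\varepsilon$ and $\tau(p)=\infty$.

If some chart has an index $i\in\mathcal I$, let $z_i\to0$ with the other coordinates fixed and nonzero. Then $y\to0$ while $P(y^*)$ stays bounded, so $p$ is not coercive. It remains to prove (3) in this case.

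**Asymptotics.** The image of the measure $e^{np(y^*)}dy$ under $t=-\log|y|$ has density

$$D(t)=e^{-nt}\int_{S^{n-1}}e^{np(e^t\omega)}d\omega .$$

Split each chart into orthants and put $|z_i|=e^{-\theta_i}$. For large $t$, $D(t)$ is then a finite sum of continuous functions of the form

$$\tilde D(t)=\frac1{k_1}\int_{\theta\ge0,\ k\cdot\theta=t}\psi\,e^{-b\cdot\theta}\,d\theta_2\cdots d\theta_n,\qquad\psi=\chi U_2\exp\big(C_1-U_1e^{d\cdot\theta}\big).$$

Here the coordinates may be ordered in any way with $k_1>0$. As a function of $z$, $\psi$ is continuous on the closed orthant. Moreover $\psi\le C_qe^{-q\,d\cdot\theta}$ for every $q>0$.

If $\mathcal I=\emptyset$, this bound gives $\tilde D(t)=O(e^{-\lambda t})$ for every $\lambda$.

Otherwise let $\lambda=\min_{i\in\mathcal I}b_i/k_i$. Order the coordinates so that the minimizing indices in $\mathcal I$ are $1,\dots,l$, and split $\theta=(\theta',\theta'')$ accordingly. For $i>l$, either $d_i>0$ or $b_i-\lambda k_i>0$. Hence, on $\{k\cdot\theta=t\}$,

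$$e^{\lambda t}\psi e^{-b\cdot\theta}=\psi\,e^{-(b''-\lambda k'')\cdot\theta''}\le Ce^{-\delta|\theta''|}$$

for some $\delta>0$.

For fixed $\theta''$, the variable $\theta'$ ranges over a simplex of measure $c\,(t-k''\cdot\theta'')_+^{l-1}$, which is a single point if $l=1$. As $t\to\infty$, all coordinates of $\theta'$ exceed $\sqrt t$ outside a vanishing proportion of this simplex. Dominated convergence gives

$$e^{\lambda t}t^{1-l}\tilde D(t)\to\frac c{k_1}\int_{\theta''\ge0}\psi|_{z'=0}\;e^{-(b''-\lambda k'')\cdot\theta''}d\theta''.$$

The limit is positive because $d_1=\dots=d_l=0$ and $\chi(0)>0$.

Summing the terms, we find $D(t)\sim\kappa e^{-\lambda t}t^m$ for some $\kappa>0$, some rational $\lambda$, and some $m\in\{0,\dots,n-1\}$. The definition of $\tau$ now gives $n\tau(p)=\lambda-n$, which proves (3). ∎

Note that, by (3), the integral defining $\tau(p)$ diverges at $s=\tau(p)$ whenever $\tau(p)<\infty$.

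## 4. Representation of solutions

Identify $S$ with $\mathbb R^n\cup\{\infty\}$ by stereographic projection. Then

$$d\xi=2^n\langle x\rangle^{-2n}dx,\qquad G(x,y)=\log\frac{\langle x\rangle\langle y\rangle}{|x-y|},\qquad G(x,\infty)=\log\langle x\rangle,$$

and $\mathcal L=L^1(S)$.

Given real numbers $s_0,\dots,s_N$ and polynomials $p_0,\dots,p_N$ of degree at most $n-1$ vanishing at $0$, define

$$M=n\Big(N-1+\sum_{j=0}^Ns_j\Big),$$

$$\Phi(x)=p_0(x)+\sum_{j=1}^N\Big[p_j\big((x-a_j)^*\big)-(1+s_j)\log|x-a_j|\Big]+\frac Mn\log\langle x\rangle .$$

The next lemma extends the decompositions in [KL, KW] to several punctures and includes the converse.

**Lemma 11.** *A function $u$ solves (1) if and only if, for some such $(p_j,s_j)$ and some $c\in\mathbb R$, the measure $\mu=\frac n\gamma e^{nu}dx$ has mass $M$ and*

$$nu=n\Phi+c-G\mu. \tag{8}$$

*Proof.* For Schwartz functions $\phi$ one has $|L\phi|\le C\langle x\rangle^{-2n}$, with $C$ controlled by Schwartz seminorms (see [H2]). So $L$ maps $\mathcal L$ into tempered distributions.

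The kernel of $L$ in $\mathcal L$ consists exactly of the polynomials of degree at most $n-1$. Indeed, the Fourier transform of an element of the kernel is supported at $0$, and a polynomial in $\mathcal L$ has degree at most $n-1$. Conversely, the moments of $L\phi$ of order at most $n-1$ vanish.

For $|k|\le n-1$ we have $\partial^k\log|x|\in\mathcal L$ and $L\partial^k\log|x|=-\gamma\partial^k\delta_0$. Let $h$ be a homogeneous polynomial of degree $i$, with $1\le i\le n-1$. Expanding

$$\log|x-y|=\log|x|+\tfrac12\log\big(1-2x^*\cdot y+|x^*|^2|y|^2\big)$$

in $y$ shows that $h(\partial)\log|x|=\tilde h(x^*)$, where $\tilde h$ is a homogeneous polynomial of degree $i$. The linear map $h\mapsto\tilde h$ is injective, as one sees by applying $L$. It is therefore bijective.

Suppose now that $e^{nu}\in L^1$, and put

$$v(x)=\frac1\gamma\int\log\frac{|x-y|}{\langle y\rangle}e^{nu(y)}dy=\frac1n\big(|\mu|\log\langle x\rangle-G\mu(x)\big).$$

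Then $v\in\mathcal L$, and $Lv=-e^{nu}$ in $\mathbb R^n$ by Fubini's theorem. Let $\eta=u-v$. The condition $M=|\mu|$ merely fixes $s_0$. So, by the preceding paragraphs, a representation (8) exists if and only if

$$\eta\in\mathcal L,\qquad L\eta=\sum_{j=1}^N\sum_{|k|\le n-1}c_{j,k}\,\partial^k\delta_{a_j}\quad\text{for some constants }c_{j,k}. \tag{9}$$

Clearly (9) implies (1).

Conversely, let $u$ solve (1). For odd $n$, $\eta\in\mathcal L$ by definition. For even $n$, we have $\eta^+\le e^{nu}+|v|\in\mathcal L$. The spherical mean $\bar\eta(r)$ is a radial solution of $\Delta^{n/2}\bar\eta=0$ for large $r$, so it is $O(r^{n-2}+\log r)$. Since $|\eta|=2\eta^+-\eta$, we again get $\eta\in\mathcal L$.

The distribution $L\eta$ is supported in $A$, so it is a finite sum $\sum c_{j,k}\partial^k\delta_{a_j}$. Test it with $\phi((x-a_j)/\varepsilon)$, where $\phi\in C_c^\infty$ equals $x^k$ near $0$. By dominated convergence,

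$$k!\,|c_{j,k}|\,\varepsilon^{-|k|}=\varepsilon^{-n}\Big|\int\eta(x)\,(L\phi)\Big(\frac{x-a_j}\varepsilon\Big)dx\Big|=o(\varepsilon^{-n})\qquad(\varepsilon\to0).$$

Thus $c_{j,k}=0$ for $|k|\ge n$, which proves (9). ∎

Since $G\mu\ge0$, formula (8) shows that $e^{nu}$ is locally bounded off $A$. Hence $G\mu$ and $u$ are continuous on $\mathbb R^n\setminus A$.

We next write (8) in each chart. A Möbius map $T$ of $S$ satisfies $|T\xi-T\eta|^2=|T'(\xi)||T'(\eta)||\xi-\eta|^2$. Take $T(x)=a_j+x^*$, and let $\mu_j=\frac n\gamma e^{nu_j}dx$ be the pullback of $\mu$. It follows that $(G\mu)\circ T-G\mu_j$ is smooth on $S$. Therefore, for $0\le j\le N$ and large $|x|$,

$$nu_j(x)=np_j(x)+n(s_j-1)\log|x|+B_j(x^*)-G\mu_j(x), \tag{10}$$

where $\mu_0=\mu$ and $B_j$ is smooth near $0$.

## 5. Behaviour at a puncture

**Lemma 12.** *Let $\mu$ be a finite positive measure on $\mathbb R^n$ with $d\mu\le C|y|^Ddy$ for large $|y|$, where $D\geq0$. Put*

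$$F(t)=\mu(\{|y|>e^t\}),\qquad I(t)=\int_0^tF(t')\,dt'.$$

*There is a constant $c_0$ such that, as $t=\log|x|\to\infty$,*

$$G\mu(x)=I(t)+c_0+\ell(x)+o(1),\qquad0\le\ell(x)\le Ct\,\big(F(t-1)-F(t+1)\big).$$

*In particular, $G\mu(x)=o(\log|x|)$.*

*Proof.* For $|x|\ge1$,

$$G(x,y)=\min(t,\log^+|y|)+\log^+\frac{|x|}{2|x-y|}+\log\frac{\langle x\rangle\langle y\rangle\max(|x|,|y|)}{|x|\max(1,|y|)\max(|x-y|,|x|/2)}.$$

The first term integrates to $I(t)$. The third is uniformly bounded and converges for each fixed $y$ as $x\to\infty$. Its integral is therefore $c_0+o(1)$.

The second term vanishes unless $e^{t-1}<|y|<e^{t+1}$. By the density bound, the region $|x-y|<|x|^{-D-1}$ contributes $o(1)$. On the remaining region the term is at most $(D+2)t$, and we define $\ell(x)$ as its integral there.

The last assertion follows from $F(t)\to0$. ∎

**Lemma 13.** *Let $m\ge0$ and $a>0$. Suppose that $w\in C^2([t_0,\infty))$ satisfies $w''=(a+o(1))t^me^w$ and $w'\to0$ as $t\to\infty$. Then*

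$$w(t)=-(m+2)\log t+\log\frac{m+2}a+o(1).$$

*Proof.* Put $z=w+(m+2)\log t-\log\frac{m+2}a$. Then $z'\to0$ and

$$z''=(m+2)t^{-2}\big((1+o(1))e^z-1\big).$$

Fix $\varepsilon>0$. There are $c,T>0$ such that, for $t\ge T$, we have $z''\ge ct^{-2}$ wherever $z\ge\varepsilon$, and $z''\le-ct^{-2}$ wherever $z\le-\varepsilon$.

Suppose $z>\varepsilon$ and $z'\ge0$ at some $t\ge T$. Then $z$ stays increasing and strictly convex afterwards, contradicting $z'\to0$. So on $[T,\infty)$ we have $z'<0$ wherever $z>\varepsilon$. Consequently, once $z\le\varepsilon$, it remains so.

If $z>\varepsilon$ on all of $[T,\infty)$, integrating $z''\ge ct^{-2}$ from $t$ to $\infty$ gives $z'\le-c/t$. Then $z\to-\infty$, a contradiction. Hence $z\le\varepsilon$ eventually. The same argument applies to $-z$. ∎

**Proposition 14.** *Let $u$ solve (1), and let $(p_j,s_j)$ be as in Lemma 11. Then $p_j\in\mathcal P$ and $s_j\le\tau(p_j)$. The function $R_j=u_j-p_j-(s_j-1)\log|x|$ is $o(\log|x|)$ at infinity and satisfies (b) and (c) of Theorem 2.*

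*Proof.* We work with (10) and drop the index $j$. Thus $nR=B(x^*)-G\mu$.

**Step 1: $p$ is bounded above.** We have $G(x,y)\le\log(2\langle x\rangle^2)+\log^+\frac1{|x-y|}$. So for large $|x|$, the mean of $G\mu$ over the ball of radius $|x|^{-n}$ about $x$ is at most $C\log|x|$. On that ball $p\ge p(x)-C$. Jensen's inequality gives $\Lambda\ge|x|^{-C}e^{np(x)}$, and hence $p(x)\le C\log|x|$.

The continuous function $r\mapsto\max_{|x|=r}p$ is semialgebraic. If it were unbounded above, it would grow like a positive power of $r$ [Hö, Appendix A.2]. Hence $p\in\mathcal P$.

**Step 2: $s\le\tau(p)$.** By Step 1 and $G\mu\ge0$,

$$e^{nu}\le C|x|^{n(s-1)}e^{np}\le C|x|^{n(s-1)}\qquad\text{for large }|x|.$$

Lemma 12 therefore applies and gives $R=o(\log|x|)$. Finiteness of the volume now implies $\int_{|x|>1}|x|^{n(s-\varepsilon-1)}e^{np}<\infty$ for every $\varepsilon>0$. So $s\le\tau(p)$.

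**Step 3: the case $s<\tau(p)$.** Near $\infty$, the density of $\mu$ with respect to $d\xi$ is

$$\rho=\tilde B\,|x|^{n(s+1)}e^{np}e^{-G\mu},$$

where $\tilde B$ is smooth near $\infty\in S$. For large $r$ and small $\varepsilon>0$,

$$\int_{|x|>r}\rho^{1+\varepsilon}d\xi\le C\int_{|x|>r}|x|^{n(s-1)+\varepsilon n(s+1)}e^{np}dx<\infty.$$

Hence $G\mu$ is Hölder continuous near $\infty\in S$. This gives $R=\text{const}+O(|x|^{-\delta})$.

If $p$ is coercive, then $n\ge3$. By Proposition 1, $|x|^{n(s+1)}e^{np}$ extends smoothly by zero to $\infty$. Since $\nabla_\xi G$ is integrable, $\rho\in C^k$ near $\infty$ implies $G\mu\in C^{k+1}$ there, and hence $\rho\in C^{k+1}$. By induction $G\mu$ is smooth near $\infty$. This proves (b).

**Step 4: the case $s=\tau(p)$.** We use the notation of Lemma 12. For large $t$, (10) gives

$$-F'(t)=\frac n\gamma e^{nst}\int_{S^{n-1}}e^{np(e^t\omega)}\exp\big(B(e^{-t}\omega)-G\mu(e^t\omega)\big)\,d\omega. \tag{11}$$

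By (3), $e^{nst}\int_{S^{n-1}} e^{np(e^t\omega)}d\omega\sim\kappa t^m$.

We first show that $\ell(x)\to0$. Put

$$h(t)=F(t-2)-F(t+2),\qquad Y(t)=t^me^{-I(t)}.$$

The function $I$ is nondecreasing and Lipschitz. Integrate (11) over $[t-2,t+2]$ using $\ell\ge0$, and over $[t-1,t+1]$ using $\ell\le Cth(t)$. For large $t$ this gives

$$c\,Y(t)\,e^{-Cth(t)}\le h(t)\le CY(t). \tag{12}$$

Since $\int_{T/2}^\infty h\le4F(T/2-2)\to0$, there are points $t_T\in[T/2,T]$ with $t_Th(t_T)\to0$ as $T\to\infty$. The left inequality in (12) gives $t_TY(t_T)\to0$. By monotonicity of $I$,

$$TY(T)\le2^{m+1}t_TY(t_T)\to0.$$

The right inequality in (12) now gives $Th(T)\to0$. Hence $\ell(x)\to0$.

Set $w(t)=B(0)-c_0-I(t)$. We have shown that $nR(x)=w(\log|x|)+o(1)$. Moreover $w'=-F\to0$, and (11) becomes

$$w''=\Big(\frac{n\kappa}\gamma+o(1)\Big)t^me^w.$$

Lemma 13 with $a=n\kappa/\gamma$ proves (c). ∎

## 6. Proofs of the main results

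**Proof of Theorem 2.** By Lemma 11 and Proposition 14, every solution has data satisfying (4), the volume formula, and (b) and (c). The expansions determine the data, because a polynomial that vanishes at $0$ and is $O(\log|x|)$ is zero.

Conversely, fix data satisfying (4). Then $M>0$. Define a weight $W$ on $S$ by

$$W\,d\xi=\frac n\gamma e^{n\Phi}dx.$$

By Lemma 11 and Proposition 14, the solutions of (1) with these data correspond bijectively to the solutions of (5), through

$$\rho\,d\xi=\frac n\gamma e^{nu}dx,\qquad nu=n\Phi+c-G\rho.$$

By Theorem 6, it remains only to check (6). Take $\nu=\varepsilon\sum_{j=0}^N\delta_{a_j}$. Away from the punctures, $W$ is bounded. In the $j$-th chart, for large $|x|$, the measure $We^{-G\nu}d\xi$ is comparable to

$$|x|^{n(s_j-1)-\varepsilon}e^{np_j(x)}dx.$$

This has finite mass because $s_j-\varepsilon/n<\tau(p_j)$. Since $\varepsilon>0$ is arbitrary, (6) holds. ∎

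**Proof of Corollary 3.** For (i), take $N=1$ and $a_1=0$. The data are $p_0=p$, $p_1=q$, $s_0=1+\beta+\Lambda/\gamma$ and $s_1=-1-\beta$.

For (ii), take $N=0$ and $s_0=1+\Lambda/\gamma$. By the remark at the end of Section 3, $\tau(p)>1$ if and only if $e^{np}\in L^1$. ∎

**Proof of Corollary 4.** Send one puncture to infinity, so that $k=N+1$, and consider the $j$-th end.

If $p_j\ne0$, its top-degree part is nonpositive and not identically zero. So $p_j\le-c|x|$ far out along some ray, and that ray has finite length. If $p_j=0$, then $s_j\le\tau(0)=0$, and for $s_j<0$ rays again have finite length.

If $p_j=0$ and $s_j=0$, then (c) gives $e^{u_j}\asymp|x|^{-1}(\log|x|)^{-2/n}$. This end is complete because $n\ge2$.

So the metric is complete exactly when all its data vanish. These data satisfy (4) exactly when $k-2>0$, and Theorem 2 gives uniqueness and the volume. ∎

**Proof of Theorem 5.** Put $M=n\alpha$ and $W\,d\xi=\frac n\gamma|Q|\langle x\rangle^{n\alpha}dx$. Normal solutions of order $\alpha$ correspond bijectively to solutions of (5), through

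$$\rho\,d\xi=\frac n\gamma|Q|e^{nu}dx,\qquad nu=n\alpha\log\langle x\rangle+c-G\rho.$$

Uniqueness follows from Theorem 6.

If $\alpha\le\alpha_1(Q)$, take $\nu=\varepsilon\delta_\infty$. Then $We^{-G\nu}d\xi=\frac n\gamma|Q|\langle x\rangle^{n\alpha-\varepsilon}dx$ has finite mass for every $\varepsilon>0$. So (6) holds and a solution exists.

Finally, suppose that $Q$ has polynomial growth and $u$ is a normal solution of order $\alpha$. Since $G\rho\ge0$, the density $|Q|e^{nu}$ has polynomial growth. Lemma 12 gives $u=(\alpha+o(1))\log|x|$. As in [HYZ], integrability of $Qe^{nu}$ then forces $\alpha\le\alpha_1(Q)$. ∎
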